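# A short proof of the combination theorem for trees of hyperbolic spaces

Claude

*Autonomous unpublished manuscript*

## Introduction

This paper gives a short proof of the combination theorem of Bestvina and Feighn [BF1, BF2], in the stronger form due to Kapovich and Sardar [KS]:

**Theorem.** *Let $\pi:X\to T$ be a tree of uniformly hyperbolic spaces whose incidence maps are uniform quasiisometric embeddings. If it satisfies the uniform flaring condition, then $X$ is hyperbolic.*

Roughly, uniform flaring says that two quasiisometric sections over a long interval of $T$ must come close to each other somewhere, provided they are not too far apart at its ends. No rate of divergence is assumed, and the condition is imposed for just one quasiisometry constant. The precise statement is Theorem 2.3.

We show that a loop of length $n$ bounds, modulo $2$, within distance $o(n)$ of itself. Cut the loop into $m\approx n/s$ *blocks*, where $s$ is a large constant. For each edge $e$ of $T$, join the points at which the loop crosses $e$ in pairs, by geodesics in a vertex-space of least total length. We call these geodesics *chords*. Each block casts a *shadow* on that vertex-space, by successive nearest-point projections. A parity count shows that a chord, except for a part of length $O(m)$, runs along shadows cast from both sides of $e$. Flaring forbids two such shadows to overlap for more than a length independent of $s$, unless the overlap is close to one of the two blocks. So the chords stay within $O(m)+\mathrm{const}(s)$ of the loop, and so does a filling built from them.

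The closest earlier argument is the original one [BF1, BF2]; see also its adaptation in [Al]. There, the polygons into which the edge-spaces cut a disk are resolved by trees, with logarithmic errors, and the resolutions are assembled into hallways. Exponential flaring then bounds the area of the disk, and an isoperimetric characterization of hyperbolicity finishes the proof. We keep from that argument the idea of cutting along edge-spaces with minimal total length. But we bound only the distance from a chord to the loop, which can be done for one chord at a time. This removes the resolutions, the assembly of hallways, the area estimate and the need for an exponential rate.

The other approach is to describe the geodesics of $X$. It is taken by Gautero [Ga], by Mj and Sardar [MS] for metric bundles, and in Chapters 3–6 of [KS]. It is much longer, but it yields more: the description is the basis of the results of [KS] on Cannon–Thurston maps, which we do not reprove.

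Shadows and Lemma 3.3 are a version of Mitra's ladder construction [Mi]. The end of the proof of Proposition 3.4 is the argument for the thin bigon property in [KS, §2.5]. Lemma 1.3 is a form of Bonk's detour criterion [Bo], and the principle that a small filling radius forces hyperbolicity goes back to Gromov [Gr]; see also [W]. To our knowledge, the use of blocks and the parity argument of Proposition 4.1 are new. We quote without proof only Lemma 1.1 and basic properties of hyperbolicity, such as its invariance under quasiisometries.

**Organization of the paper.** Section 1 collects three lemmata on hyperbolic spaces. In Section 2 we state the theorem and replace $X$ by a graph. Section 3 deals with shadows and contains the only use of flaring. In Section 4 we fill loops, and in Section 5 we deduce the theorem.

A function introduced in a numbered statement carries the number of that statement as a subscript.

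## 1. Preliminaries on hyperbolic spaces

Fix integers $\delta,L\ge1$. In §§1.1 and 1.2, $Z$ is a geodesic space with $\delta$-slim triangles. We write $[x,y]$ for any geodesic from $x$ to $y$, and $N_r$ for the closed $r$-neighborhood. A map $f$ is an *$L$-qi embedding* if
$$L^{-1}d(y,y')-L\le d(fy,fy')\le L\,d(y,y')+L .$$

### 1.1. Standard facts

Two consequences of slimness will be used. First, each side of a geodesic $k$-gon lies in the $k\delta$-neighborhood of the other sides. Second, suppose that geodesics $\sigma,\sigma'$ have the same origin and end at most $\ell$ apart. Then each lies in the $(\ell+\delta)$-neighborhood of the other, and $d(\sigma(t),\sigma'(t))\le2(\ell+\delta)$ for all $t\geq0$. Here geodesics have unit speed and are extended by constants.

A *projection* of $x$ to a subset $Q$ is a point $\bar x\in Q$ with $d(x,\bar x)\le d(x,Q)+1$.

**Lemma 1.1.** *There is an integer $C=C(\delta,L)\ge1$ such that the following hold for every $L$-qi embedding $f:Y\to Z$ of a geodesic space $Y$.*

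1. *The Hausdorff distance between $f([y,y'])$ and $[fy,fy']$ is at most $C$.*
2. *If $\bar x,\bar y$ are projections of $x,y\in Z$ to $f(Y)$ and $d(\bar x,\bar y)>C$, then*
$$d(x,\bar x)+d(\bar x,\bar y)+d(\bar y,y)\le d(x,y)+C\qquad\text{and}\qquad[\bar x,\bar y]\subset N_C([x,y]).$$

Part 1 is the Morse lemma [BH, III.H.1.7]. It shows that $f(Y)$ is quasiconvex, so the inequality in Part 2 is [CDP, Ch. 10, Prop. 2.1]. That inequality bounds the Gromov products of $x,y$ at $\bar x$ and at $\bar y$, which gives the inclusion after enlarging $C$. Note that Part 2 applies when $f(Y)$ is a geodesic segment.

### 1.2. Cells

A *chain* in a metric space is a finite sum, modulo $2$, of unordered pairs of distinct points. A sequence $y_0,\dots,y_n$ defines the chain $\sum\{y_{i-1},y_i\}$, where pairs of equal points are omitted. Set
$$c=2\delta+4L+1 .$$
A *cell* is a closed sequence $y_0,y_1,y_2,y_3,y_0$ of diameter at most $c$.

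**Lemma 1.2** (Filling near a polygon). *Let $\Pi\subset Z$ be a geodesic polygon with at most $k$ sides. Let $y_0,\dots,y_n=y_0$ be a sequence in $N_h(\Pi)$ with $d(y_{i-1},y_i)\le2L$. Then this sequence is a sum of cells contained in $N_{h+(k+2)\delta}(\Pi)$.*

*Proof.* Let $o$ be a vertex of $\Pi$, and choose geodesics $\sigma_i=[o,y_i]$ with $\sigma_n=\sigma_0$. The quadrilaterals
$$\sigma_{i-1}(t),\quad\sigma_{i-1}(t+1),\quad\sigma_i(t+1),\quad\sigma_i(t)$$
are cells. Summing them over all $i$ and all integers $0\le t\le\max_i d(o,y_i)$, everything cancels except the given sequence.

Choose $y\in\Pi$ within $h$ of $y_i$. Then $\sigma_i\subset N_{h+\delta}([o,y])$. The segment $[o,y]$ and a part of $\Pi$ form a polygon with at most $k+1$ sides, so $[o,y]\subset N_{(k+1)\delta}(\Pi)$. ∎

### 1.3. A criterion for hyperbolicity

In a graph, all edges have length $1$ and all paths are edge-paths. We write $|\beta|$ for the length of a path $\beta$.

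**Lemma 1.3** (Detours). *Let $\Gamma$ be a connected graph and $E\ge 0$. Suppose that*
$$d(p,\beta)\le|\beta|/40+E$$
*whenever $p$ is a vertex on a geodesic and $\beta$ is a path with the same ends as that geodesic. Then $\Gamma$ is hyperbolic, with a constant depending only on $E$.*

*Proof.* Call a path *tame* if each of its subpaths is at most three times as long as the distance between its ends. Let $\beta$ be tame, and let $\alpha$ be a geodesic with the same ends. Let $p$ be a vertex of $\alpha$ farthest from $\beta$, at distance $t$. Move from $p$ along $\alpha$ in each direction for a distance $2t$, or until $\alpha$ ends, arriving at $x'$ and $y'$. Go from $x'$ to a nearest vertex of $\beta$, then along $\beta$ to a vertex nearest to $y'$, and then to $y'$. This path has length at most $t+3\cdot6t+t=20t$ and stays at distance at least $t$ from $p$. Hence $t\le t/2+E$, that is, $t\le2E$.

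A vertex $q$ of $\beta$ divides $\beta$ into two parts. There are equal or adjacent vertices of $\alpha$, one within $2E$ of the first part and the other within $2E$ of the second. So $q$ lies on a subpath of $\beta$ of length at most $3(4E+1)$ whose ends are within $2E$ of $\alpha$. Thus $d(q,\alpha)\le14E+3$.

Finally, given vertices $x,y,z$, let $z'$ be a vertex of $[x,y]$ nearest to $z$. The path $[x,z']\cup[z',z]$ is tame, because $d(u',z')\le d(u',u)$ for vertices $u\in[x,z']$ and $u'\in[z',z]$. Hence the vertices of $[x,z']$ are within $14E+3$ of $[x,z]$. The same applies to $[y,z']$ and $[y,z]$. So triangles with corners at vertices are uniformly slim. ∎

## 2. Trees of hyperbolic spaces

### 2.1. The combination theorem

Our definitions are those of [KS, §§2.2, 2.4, 2.5].

**Definition 2.1.** A *tree of hyperbolic spaces* with parameters $\delta_0,L_0$ consists of:

- a simplicial tree $T$;
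- nonempty $\delta_0$-hyperbolic geodesic spaces $X_v$ and $X_e$ for its vertices and edges;
- an $L_0$-qi embedding $f_{ev}:X_e\to X_v$ whenever $v$ is an end of $e$.

The *total space* $X$ is obtained from $\coprod X_v$ by attaching a unit segment from $f_{ev}(z)$ to $f_{ew}(z)$, for each edge $e=[v,w]$ and each $z\in X_e$. It carries the resulting path-metric. The same construction over the single edge $e$ gives a space $X_{vw}$.

We write $d_v$ for the metric of $X_v$. A *$K$-qi section* over an interval $v_0,\dots,v_n$ of $T$ is a sequence $a_i\in X_{v_i}$ such that $a_{i-1}$ and $a_i$ are within distance $K$ in $X_{v_{i-1}v_i}$.

**Definition 2.2.** The *uniform $K$-flaring condition* holds, with constant $M$ and function $\tau$, if the following is true for every $D\geq 0$. Whenever $(a_i)$ and $(b_i)$ are $K$-qi sections over an interval $v_0,\dots,v_n$ with $n\ge2$, and
$$d_{v_i}(a_i,b_i)>M\quad(0<i<n),\qquad d_{v_i}(a_i,b_i)\le D\quad(i=0,n),$$
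we have $n\le\tau(D)$.

**Theorem 2.3** ([KS, §2.6.1]). *There is a constant $K_*=K_*(\delta_0,L_0)$ with the following property. If a tree of hyperbolic spaces with parameters $\delta_0,L_0$ satisfies the uniform $K_*$-flaring condition, then its total space is $\delta_*$-hyperbolic. The constant $\delta_*$ depends only on $\delta_0,L_0$ and the flaring data $M,\tau$.*

No properness, local finiteness or group action is assumed.

**Remark 2.4.** The statement in [KS] lists only $\delta_0,L_0$ as the arguments of $\delta_*$, but the flaring data must be included. Let $T$ be a line and let all the spaces be $\mathbb R$. On each edge, let the left incidence map be the identity and the right one be multiplication by $1+1/k$. For every $k\geq1$ we have $\delta_0=0$ and $L_0=2$, and uniform $K$-flaring holds for all $K$ with $M=5Kk$. Yet these spaces contain balls of radius $k/4$ that are uniformly quasiisometric to Euclidean disks.

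From now on, $\delta\ge\delta_0$ and $L\ge L_0$ are positive integers, and $C$ is given by Lemma 1.1. We set
$$K_*=4C+1,\qquad\lambda=2L^3 .$$
The flaring condition persists when $M$ and $\tau$ are increased. So we may assume that they take integer values and that
$$M\ge\lambda(C+1)+2C .$$
For an edge $e=[v,w]$ and $z,z'\in X_e$, the definition of a qi embedding gives
$$d_v(f_{ev}z,f_{ev}z')\le\lambda\big(d_w(f_{ew}z,f_{ew}z')+1\big).\tag{1}$$

### 2.2. Passing to a graph

Let $\Gamma$ be the graph with vertex set $\coprod X_v$ and two kinds of edges. A *vertical* edge joins distinct points $a,b\in X_v$ with $d_v(a,b)\le1$. A *horizontal* edge joins $f_{ev}(z)$ to $f_{ew}(z)$, and we say that it *crosses* $e=[v,w]$. We write $\pi(x)=v$ for $x\in X_v$.

From now on, $d$ and $N_r$ refer to $\Gamma$, and $N_r^v$ denotes a neighborhood in $(X_v,d_v)$. On $X_v$ we have $d\le\lceil d_v\rceil$, so an integer upper bound for $d_v$ is also one for $d$.

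The vertex set of $\Gamma$ is $\frac12$-dense in $X$, and on it $d_X\le d\le2d_X+1$. Hyperbolicity of path-metric spaces is invariant under quasiisometries, with control of the constants [V, §3]. It therefore suffices to prove that $\Gamma$ is hyperbolic.

A path in $\Gamma$ is *reduced* if it crosses each edge of $T$ at most once. It then projects monotonically onto an interval of $T$.

**Lemma 2.5.** *The ends of a path of length at most $s$ are joined by a reduced path of length at most $\lambda^ss$.*

*Proof.* A path that is not reduced has a subpath which crosses an edge $e$, follows $\ell\ge0$ vertical edges, and crosses $e$ back. By (1), this subpath can be replaced by a vertical path of length at most $\lambda(\ell+1)$. The replacement multiplies the total length by at most $\lambda$ and lowers the number of horizontal edges. So it can be repeated at most $s$ times. ∎

## 3. Shadows

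**Definition 3.1.** For an edge $e=[v,w]$, define $\varphi_{wv}:X_w\to X_v$ as follows. Given $x\in X_w$, choose a projection $f_{ew}(z)$ of $x$ to $f_{ew}(X_e)$, and set $\varphi_{wv}(x)=f_{ev}(z)$.

For a vertex $x$ of $\Gamma$ and a vertex $v$ of $T$, let $x_v\in X_v$ be the image of $x$ under the composition of these maps along the interval from $\pi(x)$ to $v$. In particular $x_{\pi(x)}=x$. The *shadow* in $X_v$ of a path with ends $x,x'$ is the geodesic $[x_v,x'_v]\subset X_v$.

**Lemma 3.2** (Nearby shadows are small). *Let $\alpha$ be a reduced path of length at most $r$, and let $y\in X_u$ be a vertex of $\alpha$. Then the shadow of $\alpha$ in $X_u$ lies in $N^u_{D_{3.2}(r)}(y)$, where $D_{3.2}(r)=2(3\lambda)^r$.*

*Proof.* Let $x$ be an end of $\alpha$. For a vertex $q\in X_w$ of $\alpha$, put $h(q)=d_w(x_w,q)+1$. We follow $h$ along $\alpha$, starting from $h(x)=1$. A vertical edge increases $h$ by at most $1$.

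Consider a horizontal edge from $q=f_{ew}(z)$ to $q'=f_{ev}(z)$. Since $\alpha$ is reduced, $x_v=\varphi_{wv}(x_w)$. The projection of $x_w$ to $f_{ew}(X_e)$ lies within $2d_w(x_w,q)+1$ of $q$. By (1), $h(q')\le2\lambda h(q)+1\le3\lambda h(q)$.

Thus both ends of the shadow in $X_u$ are within $(3\lambda)^r$ of $y$, and the lemma follows. ∎

For an edge $e=[v,w]$, call $a\in X_v$ and $a'\in X_w$ *linked* if there is $z\in X_e$ with
$$d_v(a,f_{ev}z)\le2C\qquad\text{and}\qquad d_w(a',f_{ew}z)\le2C .$$
Linked points are within distance $K_*$, both in $X_{vw}$ and in $\Gamma$. If $a,b\in X_v$ are linked to $a',b'\in X_w$ respectively, then (1) gives
$$d_v(a,b)+1\le10\lambda C\,\big(d_w(a',b')+1\big).\tag{2}$$

**Lemma 3.3** (Following a shadow back). *Let $x,y\in X_w$ and $\varphi=\varphi_{wv}$. Suppose that $a,b\in N^v_C([\varphi x,\varphi y])$ and $d_v(a,b)>M$. Then each of $a,b$ is linked to a point of $[x,y]$.*

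*Proof.* Write $\varphi x=f_{ev}(z_x)$ and $\varphi y=f_{ev}(z_y)$, where $\bar x=f_{ew}(z_x)$ and $\bar y=f_{ew}(z_y)$ are the chosen projections. We have $d_v(\varphi x,\varphi y)>M-2C\ge\lambda(C+1)$. So $d_w(\bar x,\bar y)>C$ by (1), and $[\bar x,\bar y]\subset N^w_C([x,y])$ by Lemma 1.1(2).

By Lemma 1.1(1), $a$ is within $2C$ of $f_{ev}(z)$ for some $z\in[z_x,z_y]$. Also $f_{ew}(z)$ is within $C$ of $[\bar x,\bar y]$, hence within $2C$ of $[x,y]$. The same argument applies to $b$. ∎

Set
$$R=(10\lambda C)^{\tau(M)}(M+1).$$
The point of the next proposition is that $R$ does not depend on $r$.

**Proposition 3.4** (Overlaps of shadows). *For every $r$ there is an integer $B_{3.4}(r)$ such that the following holds. Let $\alpha,\beta$ be reduced paths of length at most $r$. Let $v$ be a vertex of $T$ such that no component of $T\setminus\{v\}$ contains both $\pi(\alpha)$ and $\pi(\beta)$. Suppose that $a,b\in X_v$ satisfy $d_v(a,b)\ge R$, and that each of them is within $d_v$-distance $C$ of both shadows in $X_v$. Then*
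$$d(a,\alpha\cup\beta)\le B_{3.4}(r).$$

*Proof.* Put $D=D_{3.2}(r)+C$ and $D'=\max(M,2D)$. We will take $B_{3.4}(r)=K_*\tau(D')+D$. If $v$ lies in $\pi(\alpha)$ or in $\pi(\beta)$, then $d(a,\alpha\cup\beta)\le D$ by Lemma 3.2. So assume that $v$ separates $\pi(\alpha)$ from $\pi(\beta)$.

Let $v=v_0,\dots,v_k$ be the shortest interval from $v$ to $\pi(\alpha)$. For $i<k$, the map $\varphi_{v_{i+1}v_i}$ sends the ends of the shadow of $\alpha$ in $X_{v_{i+1}}$ to the ends of its shadow in $X_{v_i}$. Start with $a_0=a$ and $b_0=b$. As long as $i<k$ and $d_{v_i}(a_i,b_i)>M$, use Lemma 3.3 to choose points $a_{i+1},b_{i+1}$ on the shadow of $\alpha$ in $X_{v_{i+1}}$, linked to $a_i,b_i$ respectively. Since $R>M$, at least one step is made. The process stops in one of two ways:

- (i) $d_{v_i}(a_i,b_i)\le M$;
- (ii) $i=k$, in which case $a_i,b_i$ are within $d_{v_i}$-distance $D$ of one vertex of $\alpha$, by Lemma 3.2.

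Run the same process from $a,b$ toward $\pi(\beta)$. The two processes leave $v$ along different edges. Together they produce two $K_*$-qi sections, through $a$ and $b$, over an interval of $T$. These are more than $M$ apart at the interior vertices and at most $D'$ apart at the ends. By flaring, the interval has length at most $\tau(D')$. If either process stops as in (ii), it follows that $d(a,\alpha\cup\beta)\le K_*\tau(D')+D$.

Otherwise the sections are at most $M$ apart at both ends. Flaring now bounds the length of the interval by $\tau(M)$. Applying (2) along the interval gives $d_v(a,b)+1\le R$, a contradiction. ∎

## 4. Filling loops

An *$(m,r)$-loop* is a closed path $\gamma$ in $\Gamma$ which is a concatenation of at most $m$ reduced paths of length at most $r$, called its *blocks*.

For each edge $e$ of $T$ crossed by $\gamma$, choose one end $v$ of $e$. Since $T$ is a tree, the number of crossings of $e$ is even. Since the blocks are reduced, it is at most $m$. Let $a_1,\dots,a_{2k}\in X_v$ be the ends in $X_v$ of these crossings, listed with repetitions. Divide them into pairs so that the sum of the $d_v$-distances within pairs is least. Join each pair by a geodesic in $X_v$. These geodesics are the *chords* of $\gamma$ over $e$.

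### 4.1. Chords

**Proposition 4.1** (Chords stay near the loop). *Every chord of an $(m,r)$-loop $\gamma$ lies in $N_{4mR+B_{3.4}(r)}(\gamma)$.*

*Proof.* Let $g=[a,b]\subset X_v$ be a chord over $e=[v,w]$. Call the points $a_i$ and the ends of the blocks *marked*. There are at most $2m$ marked points. The *foot* of a marked point $x$ is a point of $g$ nearest to $x_v$, chosen once and for all. The feet include $a$ and $b$, and they cut $g$ into fewer than $2m$ intervals.

Every point of $g$ is within $4mR$ of an end of $g$, which lies on $\gamma$, or of one of these intervals that has length at least $2R$. So it suffices to show that each such interval $I$ lies in $N_{B_{3.4}(r)}(\gamma)$.

For a marked point $x$, let $\chi(x)\in\mathbb Z/2$ be $0$ if the foot of $x$ is on the same side of $I$ as $a$, and $1$ otherwise. If $\chi(x)\ne\chi(y)$, then the two feet enclose $I$. Since $2R>C$, Lemma 1.1(2) gives
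$$\chi(x)\ne\chi(y)\ \Longrightarrow\ I\subset N^v_C([x_v,y_v]).\tag{3}$$

**Step 1: $\sum_i\chi(a_i)=1$.** We have $\chi(a)=0$ and $\chi(b)=1$. Suppose that another chord $[a',b']$ over $e$ has $\chi(a')=0$ and $\chi(b')=1$. Let $\bar a,\bar b$ be the feet of $a',b'$. The points $a,\bar a,\bar b,b$ occur on $g$ in this order, and $\ell=d_v(\bar a,\bar b)>C$. By Lemma 1.1(2),
$$\begin{aligned}
d_v(a,a')+d_v(b,b')&\le\big(d_v(a,\bar a)+d_v(\bar b,b)\big)+\big(d_v(a',\bar a)+d_v(\bar b,b')\big)\\
&\le\big(d_v(a,b)-\ell\big)+\big(d_v(a',b')-\ell+C\big)\\
&<d_v(a,b)+d_v(a',b').
\end{aligned}$$
This contradicts the minimality of the pairing. So $g$ is the only chord over $e$ whose ends have different values of $\chi$, which proves the claim.

**Step 2: Shadows from both sides of $e$ run along $I$.** Let $T_w$ be the component of $T\setminus\{v\}$ containing $w$. Let $\gamma^+$ consist of the edges of $\gamma$ having at least one end over $T_w$, and let $\gamma^-$ consist of the remaining edges.

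The part $\gamma^+$ is a union of excursions from $X_v$, each beginning and ending with a crossing of $e$. So its boundary modulo $2$ is $\sum_i a_i$. Since $\gamma$ is closed, $\gamma^-$ has the same boundary.

Cut each block that crosses $e$ at the corresponding point $a_i$. Then $\gamma^+$ and $\gamma^-$ are sums of reduced paths of length at most $r$ with marked ends. By Step 1, there are such paths $\alpha$ in $\gamma^+$ and $\beta$ in $\gamma^-$, each having different values of $\chi$ at its two ends. By (3), $I$ lies within $d_v$-distance $C$ of the shadow of $\alpha$ and of the shadow of $\beta$.

**Step 3: Flaring.** The vertices of $\pi(\alpha)$ lie in $T_w\cup\{v\}$, while $\pi(\beta)$ is disjoint from $T_w$. So no component of $T\setminus\{v\}$ contains both. Each point of $I$ is at $d_v$-distance at least $R$ from some other point of $I$. By Proposition 3.4, it lies within $B_{3.4}(r)$ of $\gamma$. ∎

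### 4.2. The filling

Set $A=4R+2\delta$. Like $R$, this constant does not depend on $r$. Cells are now taken in the vertex set of $\Gamma$, with the metric $d$. A cell of $X_v$ is also a cell of $\Gamma$.

**Proposition 4.2.** *Every $(m,r)$-loop $\gamma$ is a sum of cells contained in $N_{Am+B_{4.2}(r)}(\gamma)$, where $B_{4.2}(r)=B_{3.4}(r)+3C+2r+2\delta+1$.*

*Proof.* Put $\rho=4mR+B_{3.4}(r)$. Consider a chord over $e=[v,w]$, joining the crossings defined by $z,z'\in X_e$. Choose points $z=z_0,\dots,z_j=z'$ on a geodesic $[z,z']\subset X_e$, with steps at most $1$. The quadrilaterals
$$f_{ev}(z_{i-1}),\quad f_{ev}(z_i),\quad f_{ew}(z_i),\quad f_{ew}(z_{i-1})$$
are cells. Their sum consists of the two crossings and two *rails*, namely the sequences $(f_{eu}(z_i))_i$ in $X_u$ for $u=v,w$. The steps of a rail have $d_u$-length at most $2L$.

By Proposition 4.1 and Lemma 1.1(1), the sets $f_{eu}([z,z'])$, and with them these cells, lie in $N_{\rho+C+1}(\gamma)$. By Lemma 1.1(1) again, each rail lies within $d_u$-distance $C$ of the geodesic of $X_u$ joining its ends, and that geodesic lies in $N_{\rho+2C+1}(\gamma)$.

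Add these cells to $\gamma$, for all chords over all edges. All horizontal edges cancel. Each block meets a given $X_u$ in at most one vertical subpath, possibly a single vertex, and has at most two horizontal edges ending in $X_u$. So what remains in $X_u$ consists of at most $m$ vertical paths of length at most $r$, and at most $m$ rails. These pieces fit together into closed sequences, since exactly one rail has been attached where each horizontal edge was removed.

In one such closed sequence, replace each piece by a geodesic of $X_u$ with the same ends. This gives a polygon $\Pi\subset N_{\rho+2C+1+r}(\gamma)$ with at most $2m$ sides, and the sequence lies in $N^u_{C+r}(\Pi)$. By Lemma 1.2, the sequence is a sum of cells whose distance from $\gamma$ is at most
$$(\rho+2C+1+r)+(C+r)+(2m+2)\delta=Am+B_{4.2}(r).\qquad∎$$

## 5. Conclusion of the proof

We verify the hypothesis of Lemma 1.3 for $\Gamma$. Fix
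$$s=240A,\qquad r=\lambda^ss .$$
Let $\alpha$ be a geodesic from $x$ to $y$, let $p$ be a vertex of $\alpha$, and let $\beta$ be any path from $x$ to $y$.

Cut $\alpha$ and $\beta$ into a total of $m\le2(|\beta|/s+1)$ subpaths of length at most $s$. Using Lemma 2.5, replace each subpath by a reduced path of length at most $r$ with the same ends. We obtain paths $\alpha'\subset N_r(\alpha)$ and $\beta'\subset N_r(\beta)$ from $x$ to $y$, which together form an $(m,r)$-loop. By Proposition 4.2, the chain $\alpha'+\beta'$ is a sum of cells contained in $N_\rho(\alpha\cup\beta)$, where
$$\rho=Am+B_{4.2}(r)+r .$$

**Claim.** $d(p,\beta)\le3\rho+2c$.

Suppose not. Color a vertex $q$ white if $d(x,q)<d(x,p)$, and black otherwise. Then $x$ is white and $y$ is black. Let $O=N_{2\rho+c}(p)$. For a set $Q$ of vertices of diameter at most $c$, the following hold.

- (a) *If $Q$ meets $N_\rho(\beta)$, then $Q$ is disjoint from $O$.* Otherwise $d(p,\beta)\le(2\rho+c)+c+\rho$.
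- (b) *If $Q\subset N_\rho(\alpha)$ and $Q$ contains both colors, then $Q\subset O$.* Indeed, every $q\in Q$ satisfies $|d(x,q)-d(x,p)|\le c$. Take $q'\in\alpha$ within $\rho$ of $q$. Since $\alpha$ is a geodesic, $d(q',p)=|d(x,q')-d(x,p)|\le\rho+c$. So $d(q,p)\le2\rho+c$.

For a chain, let $\omega\in\mathbb Z/2$ count those of its pairs which lie in $O$ and have two different colors. This count is additive.

Each of our cells either meets $N_\rho(\beta)$ or lies in $N_\rho(\alpha)$. By (a) and (b), it is disjoint from $O$, or has one color, or is contained in $O$. A closed sequence changes color an even number of times, so in every case $\omega$ vanishes on the cell. Hence $\omega(\alpha'+\beta')=0$.

On the other hand, $\omega(\beta')=0$ by (a). By (b), $\omega$ counts every change of color along $\alpha'$, so $\omega(\alpha')=1$. This contradiction proves the claim.

Since $3Am\le|\beta|/40+6A$, the claim gives
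$$d(p,\beta)\le|\beta|/40+E,\qquad E=6A+3B_{4.2}(r)+3r+2c .$$
The constant $E$ depends only on $\delta,L,M$ and $\tau$. By Lemma 1.3, $\Gamma$ is hyperbolic, and hence so is $X$, with a constant depending only on these data. This proves Theorem 2.3. ∎
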